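\documentclass[11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=teal,citecolor=blue]{hyperref}

\newtheorem{Theorem}{Theorem}
\newtheorem{Corollary}{Corollary}
\newtheorem{Lemma}{Lemma}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\ba}{\mathbf a}
\newcommand{\bb}{\mathbf b}
\newcommand{\bh}{\mathbf h}
\newcommand{\bu}{\mathbf u}
\newcommand{\bv}{\mathbf v}
\newcommand{\bw}{\mathbf w}
\newcommand{\bx}{\mathbf x}
\newcommand{\by}{\mathbf y}
\newcommand{\bz}{\mathbf z}
\newcommand{\one}{\mathbf 1}

\begin{document}
\title{A short proof that Ramsey sets are canonically Ramsey}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $A$ be a Euclidean Ramsey set and let $B$ be any finite set of points. We
prove that, in a large enough dimension, every coloring with arbitrarily many
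colors contains a monochromatic congruent copy of $A$ or a rainbow congruent
copy of $B$. When $B$ is also Ramsey, this is a recent theorem of Sagdeev, whose
proof relies on OpenAI's classification of Ramsey sets and on the Hales--Jewett
theorem. We use neither. Our argument consists of an explicit geometric
construction and Ramsey's theorem.
\end{abstract}

\noindent\textbf{AI disclosure.} The proofs and the text of this note were
produced by an AI model.

\section{Introduction}\label{sec:intro}

Copies are always understood up to congruence. The notation
$X\xrightarrow{r}A$ means that however $X$ is colored with $r$ colors, some copy
of $A$ in $X$ is monochromatic. Following Erd\H os, Graham, Montgomery,
Rothschild, Spencer and Straus~\cite{EGMRSS}, we call a nonempty subset $A$ of a
Euclidean space \emph{Ramsey} if each $r$ admits an $n$ with
$\R^n\xrightarrow{r}A$. An algebraic classification of these sets was recently
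announced by OpenAI~\cite{OpenAI}.

Now drop the bound on the number of colors. A set is \emph{rainbow} if no two of
its points share a color, and $A$ is \emph{canonically Ramsey} if, for some $n$,
every coloring of $\R^n$ has a monochromatic or a rainbow copy of $A$. The study
of this property began with Mao, Ozeki and Wang~\cite{MOW}. It was established
for squares by Cheng and Xu~\cite{CX}, for hypercubes by Geh\'er, Sagdeev and
T\'oth~\cite{GST}, for all triangles and rectangles by Fang et al.~\cite{Fang},
and for simplices by Ge, Shu, Xu and Yu~\cite{GSXY}. Shaw added
cuboids~\cite{ShawCuboids}, products of simplices~\cite{ShawProducts} and regular
polygons of prime order~\cite{ShawPolygons}.

Sagdeev~\cite{Sagdeev}, with a proof that he credits mostly to ChatGPT, then
settled the case of all Ramsey sets. To our knowledge, this is the only proof so
far. It shows that an auxiliary configuration is Ramsey by verifying the tensor
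criterion of~\cite{OpenAI}, obtains a monochromatic copy of $A$ at a reduced
scale from the Hales--Jewett theorem, and restores the scale by an induction on
products. We give a direct argument in which none of these steps appears. It also
shows that the rainbow target need not be Ramsey.

\begin{Theorem}\label{thm:main}
For every Ramsey set $A$ and every finite set $B\subset\R^d$, there is an $n$
such that any coloring of $\R^n$, with any number of colors, has a monochromatic
copy of $A$ or a rainbow copy of $B$.
\end{Theorem}

Ramsey sets are finite, so we recover Theorem~1 and Corollary~1
of~\cite{Sagdeev}.

\begin{Corollary}\label{cor:main}
The conclusion of Theorem~\ref{thm:main} holds whenever $A$ and $B$ are both
Ramsey. In particular, all Ramsey sets are canonically Ramsey.
\end{Corollary}

\noindent\textbf{Remark.} Theorem~\ref{thm:main} characterizes Ramsey sets. If
its conclusion holds for $A$ and all finite $B$, then choosing $|B|>r$ gives
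$\R^n\xrightarrow{r}A$.
\medskip

We rely on two classical facts only. Here and below, $[N]=\{1,\dots,N\}$.
\begin{itemize}
\item \emph{Ramsey's theorem}~\cite{Ramsey}. For all positive integers $u,L,r$
there is an $N$ such that every $r$-coloring of the $u$-subsets of $[N]$ is
constant on the $u$-subsets of some $L$-subset.
\item \emph{Finiteness.} A Ramsey set $A$ is finite~\cite[Theorem~19]{EGMRSS2},
and by compactness, for every $r$ there is a finite Euclidean set $W$ with
$W\xrightarrow{r}A$~\cite[Proposition~4]{EGMRSS}.
\end{itemize}
We identify $\C^m$ with $\R^{2m}$, and $\bu\cdot\bv$ denotes the real dot
product. A coloring may use any number of colors unless a bound is stated.

\medskip
\noindent\textbf{Outline of the proof of Theorem~\ref{thm:main}.}
Given a coloring with no monochromatic $A$, we build a copy of $B$ while making
sure, for one pair of its points at a time, that the two colors differ. In
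Section~\ref{sec:shifts}, we place an arbitrary finite set $W$ so that each of
its points lies at a prescribed distance from many shifts of a single vector. In
Section~\ref{sec:windows}, Ramsey's theorem selects coordinates on which these
shifts are either monochromatic or rainbow. Section~\ref{sec:pair} applies this
with $W\xrightarrow{r}A$ to find two points at the prescribed distance that
receive different colors in $r$ situations at once. In Section~\ref{sec:all}, we
use one block of coordinates for each pair of points of $B$, and the $r$
situations are the possible choices in the blocks that have not been decided yet.

\section{Shifts of a single vector}\label{sec:shifts}

A finite set can be placed very close to a large torus, and finitely many
rotations of the torus can be imitated by shifts of a long sequence. The first
observation was used by Karamanlis~\cite{Karamanlis} in his proof that simplices
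are Ramsey, and the second is the usual averaging over a F\o lner set.
Approximating a configuration by vectors that carry the same entries in different
positions, and then applying Ramsey's theorem to the positions, is an idea of
Matou\v sek and R\"odl~\cite{MR}. We need exact distances, and these come from
the intermediate value theorem.

Let $H_m$ be the space of finitely supported sequences
$\bx=(\bx(0),\bx(1),\dots)$ with entries in $\C^m$, equipped with the dot product
$\bx\cdot\by=\sum_\ell\bx(\ell)\cdot\by(\ell)$. For an integer $t\ge0$, the
\emph{shift} $S^t\bx$ is obtained by inserting $t$ zero entries in front
of~$\bx$.

\begin{Lemma}\label{lem:shifts}
Let $W\subset\R^m$ be finite, let $\delta>0$, and let $r$ be a positive integer.
There are a vector $\bx\in H_m$ and a copy $Y\subset H_m$ of $W$ such that every
$\by\in Y$ satisfies $\norm{S^t\bx-\by}=\delta$ for at least $r+1$ values of $t$.
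\end{Lemma}

\begin{proof}
Let $G\subset\C^m$ consist of the vectors all of whose coordinates have
modulus~$1$. Under coordinatewise multiplication, $G$ is a connected abelian
group with identity $\one=(1,\dots,1)$, and its action on $\C^m$ preserves the
dot product.

Consider the copy $V=\{\rho\one+\mathrm i\bw:\bw\in W\}$ of $W$. For a fixed real
$w$, we have $|\rho+\mathrm iw|-\rho\to0$ as $\rho\to\infty$. We can thus fix
$\rho>\delta$ so large that each $\bv\in V$ is at distance less than $\delta$
from some point of $\rho G$. Its distance from $-\rho\one\in\rho G$ is at least
$2\rho>\delta$. Now fix an integer $k\ge2$ so large that, for each $\bv\in V$,
the continuous function
\[
  D_{\bv}(\bz)=\norm{\rho\bz-\bv}^2+\frac{2\rho}{k}\,\bz\cdot\bv
\]
still takes values on both sides of $\delta^2$ on $G$. List the points of $V$ as
$\bv_1,\dots,\bv_q$, with each point repeated $r+1$ times. As $G$ is connected,
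there are $\bz_1,\dots,\bz_q\in G$ with $D_{\bv_j}(\bz_j)=\delta^2$ for all $j$.

Put $t_j=(k+1)^{j-1}$, and let $Q$ be the set of the $k^q$ integers
$\ell=a_1t_1+\dots+a_qt_q$ whose digits $a_j$ in base $k+1$ lie in
$\{0,\dots,k-1\}$. For such an $\ell$, put
$\bh_\ell=\bz_1^{-a_1}\cdots\bz_q^{-a_q}\in G$. Define a linear isometry
$\phi:\C^m\to H_m$ by
\[
  \phi(\bu)(\ell)=
  \begin{cases}
    |Q|^{-1/2}\,\bh_\ell\bu&\text{if }\ell\in Q,\\
    \mathbf 0&\text{otherwise,}
  \end{cases}
\]
and take $\bx=\phi(\rho\one)$ and $Y=\phi(V)$.

Adding $t_j$ to $\ell\in Q$ increases the digit $a_j$ by one and causes no carry.
Hence $\ell+t_j\in Q$ for exactly $(1-1/k)|Q|$ elements $\ell\in Q$, and for
these $\bh_{\ell+t_j}=\bh_\ell\bz_j^{-1}$. It follows that
\[
  S^{t_j}\bx\cdot\phi(\bv_j)
  =\sum_{\ell\in Q}\bx(\ell)\cdot\phi(\bv_j)(\ell+t_j)
  =\Bigl(1-\frac1k\Bigr)\rho\,\one\cdot(\bz_j^{-1}\bv_j)
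  =\Bigl(1-\frac1k\Bigr)\rho\,\bz_j\cdot\bv_j .
\]
Since $\norm{S^{t_j}\bx}=\norm{\rho\bz_j}$ and $\norm{\phi(\bv_j)}=\norm{\bv_j}$,
this gives $\norm{S^{t_j}\bx-\phi(\bv_j)}^2=D_{\bv_j}(\bz_j)=\delta^2$. The $t_j$
are distinct and each point of $V$ was listed $r+1$ times, so we are done.
\end{proof}

\section{Monochromatic or rainbow windows}\label{sec:windows}

The next lemma is an immediate consequence of the canonical Ramsey theorem of
Erd\H os and Rado~\cite{ER}. This special case is easy to derive from the
ordinary Ramsey theorem, so we include a proof.

\begin{Lemma}\label{lem:windows}
For all positive integers $K,T,r$, there is an $N$ with the following property.
Given colorings $F_1,\dots,F_r$ of the $K$-subsets of $[N]$, one can find
$s_1<\dots<s_{K+T}$ in $[N]$ such that each $F_c$ is either constant or injective
on the \emph{windows}
\[
  J_t=\{s_{t+1},\dots,s_{t+K}\},\qquad t=0,\dots,T.
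\]
\end{Lemma}

\begin{proof}
Label each $2K$-subset $\{a_1<\dots<a_{2K}\}$ of $[N]$ by the set of all
$(c,\tau)\in[r]\times[K]$ for which
$F_c(\{a_1,\dots,a_K\})=F_c(\{a_{\tau+1},\dots,a_{\tau+K}\})$. There are at most
$2^{rK}$ labels. For large $N$, Ramsey's theorem gives a set
$\{s_1<\dots<s_{K(T+3)}\}$ whose $2K$-subsets all have the same label. Consider
its windows $J_t$ for $0\le t\le K(T+1)$. They avoid the last $K$ elements, so
these elements can be used to complete the union of any two windows to a
$2K$-set. The label of that set shows that, for $t<t'$, whether
$F_c(J_t)=F_c(J_{t'})$ depends only on $c$ and $\min(t'-t,K)$.

Suppose that $F_c(J_t)=F_c(J_{t+\tau})$ for some $0\le t<t+\tau\le T$. Then
$F_c(J_0)=F_c(J_\tau)=\dots=F_c(J_{K\tau})$. As $K\tau\ge K$, any two windows
whose indices differ by at least $K$ have the same color under $F_c$. In
particular, $J_0,\dots,J_T$ all have the color of $J_{T+K}$.
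\end{proof}

\section{Separating one pair}\label{sec:pair}

This is the only section in which the Ramsey property of $A$ is used.

\begin{Lemma}\label{lem:pair}
Let $A$ be Ramsey, let $\delta>0$, and let $r$ be a positive integer. There are
an $n$ and a nonempty finite set $E$ of ordered pairs of points of $\R^n$ at
distance $\delta$ with the following property. If $f_1,\dots,f_r$ and
$g_1,\dots,g_r$ are colorings of $\R^n$ and no $g_c$ has a monochromatic copy of
$A$, then some $(\bu,\bv)\in E$ satisfies $f_c(\bu)\ne g_c(\bv)$ for all
$c\in[r]$.
\end{Lemma}

\begin{proof}
Take a finite $W\subset\R^m$ with $W\xrightarrow{r}A$, and let $\bx$ and $Y$ be
given by Lemma~\ref{lem:shifts}. Choose $K$ and $T$ so that $\bx$ and all points
of $Y$ vanish outside their first $K$ entries, and the $r+1$ shifts provided for
each $\by\in Y$ have $t\le T$. Take $N$ from Lemma~\ref{lem:windows}, and let
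$\R^n=(\C^m)^N$.

If $J\subset[N]$ and $\bu\in H_m$ vanishes outside its first $|J|$ entries, let
$\bu[J]\in(\C^m)^N$ be the vector that has these entries, in order, at the
positions in $J$ and zeros elsewhere. For fixed $J$, the map $\bu\mapsto\bu[J]$
preserves distances. Let $E$ consist of all pairs $(\bx[J],\by[M])$ at distance
$\delta$, where $\by\in Y$ and $J,M\subset[N]$ have sizes $K$ and $K+T$,
respectively.

Given the colorings, apply Lemma~\ref{lem:windows} to $F_c(J)=f_c(\bx[J])$. This
yields a set $M=\{s_1<\dots<s_{K+T}\}$ such that each $f_c$ is constant or
injective on the points
\[
  \bx_t=\bx[J_t]=(S^t\bx)[M],\qquad t=0,\dots,T.
\]
By Lemma~\ref{lem:shifts}, for each $\by\in Y$ there are $r+1$ values of $t$ with
$(\bx_t,\by[M])\in E$. Suppose that none of these pairs is as required, so that
for each of them $f_c(\bx_t)=g_c(\by[M])$ for some $c\in[r]$. For a fixed $\by$,
two of the $r+1$ values of $t$ share the same $c$, which we call $c(\by)$. Then
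$f_{c(\by)}$ is not injective on $\bx_0,\dots,\bx_T$. It is therefore constant on
these points, and
\begin{equation}\label{eq:same}
  g_{c(\by)}(\by[M])=f_{c(\by)}(\bx_0).
\end{equation}
The map $\by\mapsto c(\by)$ is an $r$-coloring of the copy $Y$ of $W$, so it
takes a single value $c$ on some copy $A'\subset Y$ of $A$. By~\eqref{eq:same},
the copy $\{\by[M]:\by\in A'\}$ of $A$ is monochromatic under $g_c$, a
contradiction.
\end{proof}

\section{Separating all pairs}\label{sec:all}

As in~\cite[Section~4]{Sagdeev}, we write a copy of $B$ as an orthogonal sum of
scaled copies, with a separate summand responsible for each pair of its points.
We choose the summands from last to first, as in the classical proof of the
product theorem~\cite[Theorem~20]{EGMRSS}.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We may assume that $|B|\ge2$. Let $P=\binom{|B|}2$, and list the pairs of points
of $B$ as $\{\ba_p,\bb_p\}$, $p\in[P]$. Call a map from $B$ to a Euclidean space
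a \emph{block} if it divides all distances by $\sqrt P$.

We define finite sets of blocks $\Sigma_1,\dots,\Sigma_P$ in this order. To define
$\Sigma_p$, apply Lemma~\ref{lem:pair} with
\[
  \delta=\norm{\ba_p-\bb_p}/\sqrt P
  \qquad\text{and}\qquad
  r=|\Sigma_1\times\dots\times\Sigma_{p-1}|,
\]
where $r=1$ for $p=1$. We get a finite set $E_p$ of pairs in some $\R^{n_p}$, and
by appending zero coordinates we may assume that $n_p\ge d$. For each
$(\bu,\bv)\in E_p$, put into $\Sigma_p$ one block $\sigma:B\to\R^{n_p}$ with
$\sigma(\ba_p)=\bu$ and $\sigma(\bb_p)=\bv$. Let $n=n_1+\dots+n_P$. For any choice
of $\sigma_p\in\Sigma_p$, $p\in[P]$, the map
\[
  \psi(\bb)=\bigl(\sigma_1(\bb),\dots,\sigma_P(\bb)\bigr)
\]
is an isometric embedding of $B$ into $\R^n$.

Let $\chi$ be a coloring of $\R^n$ with no monochromatic copy of $A$. We choose
$\sigma_P,\dots,\sigma_1$ in this order. Suppose that
$\sigma_{p+1},\dots,\sigma_P$ are already fixed. Every
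$c=(\sigma_1,\dots,\sigma_{p-1})\in\Sigma_1\times\dots\times\Sigma_{p-1}$ defines
two colorings of $\R^{n_p}$,
\begin{align*}
  f_c(\bu)&=\chi\bigl(\sigma_1(\ba_p),\dots,\sigma_{p-1}(\ba_p),\ \bu,\
            \sigma_{p+1}(\ba_p),\dots,\sigma_P(\ba_p)\bigr),\\
  g_c(\bv)&=\chi\bigl(\sigma_1(\bb_p),\dots,\sigma_{p-1}(\bb_p),\ \bv,\
            \sigma_{p+1}(\bb_p),\dots,\sigma_P(\bb_p)\bigr).
\end{align*}
Each $g_c$ is the restriction of $\chi$ to an affine subspace, so it has no
monochromatic copy of $A$. By Lemma~\ref{lem:pair}, we can choose
$\sigma_p\in\Sigma_p$ with $f_c(\sigma_p(\ba_p))\ne g_c(\sigma_p(\bb_p))$ for
every $c$. This guarantees that $\chi(\psi(\ba_p))\ne\chi(\psi(\bb_p))$, however
$\sigma_{p-1},\dots,\sigma_1$ are chosen later. After all $P$ steps, $\psi(B)$ is
a rainbow copy of $B$.
\end{proof}

\end{document}
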